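# Benjamini–Hochberg on partial correlations: finite sample false discovery rate control for Gaussian graphical models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the false discovery rate (FDR) of the unmodified Benjamini–Hochberg procedure, applied to the partial correlation tests of a Gaussian graphical model with $p$ variables and $n\ge p$ observations. We prove a non-asymptotic bound that holds for every precision matrix. For $n\ge 2p$ and large $p$, it gives FDR control at exactly the nominal level when the average degree is at least polylogarithmic and the squared partial correlations at each node have a bounded sum. The last condition holds for all well-conditioned models, all totally positive models, and all models on triangle-free graphs. We also prove asymptotic control for all graphs with $o(p^2)$ edges, with no condition on the edge weights, provided $n-p$ is at least polylogarithmic. Finally, we show that the procedure can lose control. This answers a question of Li and Maathuis in both directions.

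## 1 Introduction

A Gaussian graphical model encodes the conditional independences of a vector $X\sim\mathcal N_p(0,\Omega^{-1})$ in an undirected graph on $\{1,\dots,p\}$. Its edge set $E$ consists of the pairs whose partial correlation $\rho_{ij}=-\Omega_{ij}/\sqrt{\Omega_{ii}\Omega_{jj}}$ is nonzero. From $n$ independent observations, we want an estimate $\widehat E$ with

$$\mathrm{FDR}=\mathbb E\left[\frac{|\widehat E\setminus E|}{|\widehat E|\vee1}\right]\le q. \tag{1}$$

The simplest approach tests each partial correlation and applies the procedure of Benjamini and Hochberg (1995), which we call BH. These tests are dependent, and they are not known to satisfy the positive dependence condition of Benjamini and Yekutieli (2001). To guarantee (1), one therefore lowers the level by a factor of order $\log p$ (Drton and Perlman, 2007).

Several methods avoid this correction by changing the procedure. Li and Maathuis (2021) obtained (1) with their GGM knockoff filter, and Fithian and Lei (2022) obtained it by recalibrating the threshold of each edge. Liu (2013) proved asymptotic control for a different statistic, allowing $p>n$, under sparsity conditions and a growing number of strong edges. See also Dai et al. (2023) and Koka et al. (2024).

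Li and Maathuis observed that plain BH controlled the FDR in all their simulations, and pointed to the robustness results of Clarke and Hall (2009). They asked whether BH can lose control, and whether a guarantee holds under some assumptions. Recent work on Gaussian means shows that such simulations can mislead. Dobriban (2026) proved that BH can fail for correlated two-sided tests, and Lei (2026) proved that $\mathrm{FDR}/q$ is unbounded. Upper bounds were given by Ghosh and Sarkar (2026), Shang and Guo (2026) and Wei (2026), and an expansion under weak factor dependence by Sun (2026). These results do not yield (1) for graphs. Moreover, when $n$ is comparable to $p$, Gaussian mean models do not describe the joint law of the sample partial correlations.

We make two contributions. The main one is a finite sample bound on the FDR of BH (Theorem 1). It implies (1), with no correction and no remainder, for a large class of models (Corollary 1). It needs no lower bound on the signal strengths or on the eigenvalues of $\Omega$. To our knowledge, it is the first guarantee of this kind for BH on partial correlations.

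The second contribution concerns models outside this class. BH is asymptotically valid for every precision matrix with $o(p^2)$ edges (Theorem 2), but it is not always valid (Theorem 3).

Section 2 recalls the procedure. Section 3 presents the finite sample results, and Section 4 treats general precision matrices. Section 5 discusses limitations. All theorems are proved in Appendix A.

## 2 Recap: BH for partial correlations

Let $\mathbf X\in\mathbb R^{n\times p}$ be the data matrix, with $n\ge p\ge3$. If the mean is unknown, center the data and replace $n$ by $n-1$. Put

$$\nu=n-p+1,\qquad m=\binom p2,\qquad W=\mathbf X^T\mathbf X,\qquad K=W^{-1}.$$

For a pair $e=\{i,j\}$, let $r_e=r_{ij}=K_{ij}/\sqrt{K_{ii}K_{jj}}$, so that $-r_e$ is the sample partial correlation. We call $e$ *null* if $e\notin E$. In that case $\sqrt\nu\,r_e/\sqrt{1-r_e^2}$ has the $t_\nu$ distribution. Let $P_e$ be the two-sided p-value.

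For $q\in(0,1)$, BH computes

$$N(k)=|\{e:P_e\le qk/m\}|,\qquad R=\max\{k\in\{0,\dots,m\}:N(k)\ge k\},$$

and selects the $R$ pairs with $P_e\le qR/m$. From now on, FDR refers to this procedure.

We use two standard facts (Benjamini and Yekutieli, 2001; Ferreira and Zwinderman, 2006). First, $\mathrm{FDR}\le q(1+\log m)$. Second, let $R_e\ge1$ be the value of $R$ after $P_e$ is replaced by zero. Then $e$ is selected if and only if $P_e\le qR_e/m$, and in that case $R=R_e$. Hence

$$\mathrm{FDR}=\sum_{e\notin E}\mathbb E\left[\frac{\mathbb 1\{P_e\le qR_e/m\}}{R_e}\right]. \tag{2}$$

For independent p-values, (2) equals $q(1-|E|/m)$.

## 3 Finite sample FDR control

### 3.1 A bound for every precision matrix

Define

$$\Lambda=1+\max_i\sum_{j\ne i}\rho_{ij}^2,\qquad d=1+\max_i\sum_{j\ne i}|\rho_{ij}|,\qquad \ell_0=\frac{\log(p/q)}{1-q}.$$

If the graph has maximum degree $\Delta$, then $d^2\le\Lambda(\Delta+1)\le\Lambda p$.

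**Theorem 1 (Finite sample FDR bound).** *There is an absolute constant $C$ such that, for all $n\ge p\ge3$, all $q\in(0,1)$ and all positive definite $\Omega$,*

$$\mathrm{FDR}\le q\left[1-\frac{|E|}{m}+C\Lambda^6\ell_0^{\,C}\left(\frac1\nu+\frac{d^2}{p^2}\right)\right].$$

*In particular, $\mathrm{FDR}\le q$ whenever $|E|\ge C\Lambda^6\ell_0^{\,C}(p^2/\nu+d^2)$.*

For $n\ge2p$, fixed $q$ and bounded $\Lambda$, the FDR is thus at most $q\{1+(\log p)^{O(1)}/p\}$, whatever the graph.

### 3.2 Control at the nominal level

The quantity $\Lambda$ is bounded in the usual model classes. To see this, rescale the variables so that $\Omega_{ii}=1$.

- **Well-conditioned models.** We have $\Lambda=\max_i(\Omega^2)_{ii}\le\lambda_{\max}(\Omega)$.
- **Totally positive ($\mathrm{MTP}_2$) models.** Here $I-\Omega$ has nonnegative entries. The Perron–Frobenius theorem gives $\lambda_{\max}(\Omega)<2$, so $\Lambda<2$.
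- **Graphs whose neighborhoods can be colored with $\chi$ colors.** Write $\Omega$ as a Gram matrix of unit vectors. Each color class is orthonormal, so Bessel's inequality gives $\Lambda\le\chi+1$ for arbitrary edge weights. Thus $\Lambda\le2$ for triangle-free graphs, $\Lambda\le4$ for planar graphs, and $\Lambda\le\Delta+1$ always.

Theorem 1 and the bound $d^2\le\Lambda(\Delta+1)$ give the following.

**Corollary 1 (Exact FDR control).** *There is an absolute constant $C$ with the following property. Fix $q$ and $\Lambda_0$. For all sufficiently large $p$ and every $\Omega$ with $\Lambda\le\Lambda_0$, we have $\mathrm{FDR}\le q$ if either*

*(a) $n\ge2p$ and the average degree is at least $(\log p)^C$; or*

*(b) $n\ge p(\log p)^C$, no node is isolated, and $\Delta\le p/(\log p)^C$.*

The GGM knockoff filter also needs many edges, since it returns the empty graph unless it selects at least $p/(2q)$ of them. For bounded $\Lambda$ and $n\ge2p$, BH is therefore exactly valid in the range of densities where that filter can have power, up to logarithmic factors.

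### 3.3 Some intuition

Fix a null pair $e=\{i,j\}$ and condition on all entries of $W$ except $W_{ij}$, as in Fithian and Lei (2022). Then $P_e$ is still uniform. Its term in (2) can exceed $q/m$ only if increasing $|r_e|$ pushes another pair $f=\{a,b\}$ out of the selected set.

As $r_e$ varies, $r_f$ moves at a speed of about $r_{ia}r_{jb}+r_{ib}r_{ja}$. The average absolute speed over $e$ is at most of order $(d/p+\nu^{-1/2})^2$, up to logarithms. This is the error term in Theorem 1.

The difficulty is that BH is discontinuous: losing one pair can remove many others. We show that such cascades are short, for every configuration of signals. We then count them exactly, by passing from the conditioning for $e$ to the conditioning for $f$. This makes the error small enough to be absorbed by the term $|E|/m$.

## 4 General precision matrices

### 4.1 Asymptotic control

Strong dependence between the tests requires large partial correlations, and these are themselves discovered. This allows us to remove the condition on $\Lambda$ in the limit.

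**Theorem 2 (Asymptotic FDR control for arbitrary edge weights).** *Fix $q\in(0,1)$. For any sequence of models with $p\to\infty$, $n-p\ge(\log p)^{61}$ and $|E|=o(p^2)$, we have $\limsup\mathrm{FDR}\le q$.*

### 4.2 Loss of control

The error term in Theorem 1 cannot be dropped, even when $\Lambda\le2$.

**Theorem 3 (BH can exceed the nominal level).** *For every sufficiently large integer $\nu$, let $p=\nu^3$, $n=p+\nu-1$ and $q=\nu^{-3}$. There is a model with exactly one edge for which*

$$\mathrm{FDR}\ge q\left(1+\frac1{2\nu^2}\right).$$

In this example, an extreme null statistic adds noise to the statistic of the true edge, which is then discovered less often. A negative association between nulls and signals also drives the example of Dobriban (2026), and Sun (2026) analyzes a similar effect of dispersion. Here the association comes only from inverting the sample covariance matrix.

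## 5 Discussion

Our results show that the logarithmic correction of BH is unnecessary for a wide range of large graphical models, although no guarantee holds for all models.

The constants and logarithmic powers in our proofs are very large. They do not certify the level at a moderate dimension such as $p=200$. The counterexample uses a very small level and has a very small excess.

We leave three questions open. The first is exact control for graphs with very few edges when $n\ge2p$. The second is whether $1/\nu$ in Theorem 1 can be replaced by the order $1/\nu^2$ of Theorem 3. The third is whether Theorem 2 holds without the condition $|E|=o(p^2)$.

## Appendix A: Technical details

### A.1 Notation and basic facts

The p-values do not depend on the scale of the variables, so we assume $\Omega_{ii}=1$. Let

$$\ell=\lceil C_0\ell_0\rceil,\qquad \eta=\ell^{-2},\qquad \delta=\ell^{-20},$$

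where $C_0$ is a sufficiently large absolute constant. Then $1-q\ge C_0/\ell$ and $e^{-\ell}\le(q/p)^{C_0}$. The constants $c$, $C$ and those in $O(\cdot)$ are absolute and may change from line to line.

If $\nu<\ell^{60}$, Theorem 1 follows from $\mathrm{FDR}\le q(1+\log m)\le q\ell^{61}/\nu$. **We assume $\nu\ge\ell^{60}$ from now on.** Put $Z_e=\sqrt\nu\,r_e$ and $\theta_e=\sqrt\nu\,\Omega_e$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function.

**The null law.** A null $Z_e$ has the log-concave density $\phi_\nu(z)\propto(1-z^2/\nu)^{(\nu-2)/2}$. Let $\bar F(z)$ be its two-sided tail, and define $z_k$ by $\bar F(z_k)=qk/m$. Thus $N(k)=|\{f:|Z_f|\ge z_k\}|$.

On $[0,2\sqrt\ell]$, both $\phi_\nu/\phi$ and $\bar F/\{2(1-\Phi)\}$ equal $1+O(\ell^{-10})$. The hazard $2\phi_\nu/\bar F$ is at least $1/2$ everywhere and at most $\ell$ on $[0,2\sqrt\ell]$. Also,

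$$1/\ell\le z_m<\dots<z_1\le\sqrt\ell.$$

**Derivatives.** The density of $W$ is $\pi(W)\propto\det(W)^{(\nu-2)/2}e^{-\operatorname{tr}(\Omega W)/2}$. For $e=\{i,j\}$, use the coordinate $s_e=-W_{ij}/\sqrt\nu$ and put $\gamma_e=\nu\sqrt{K_{ii}K_{jj}}$. For $f=\{a,b\}$, differentiating $K=W^{-1}$ gives

$$\frac{\partial Z_f}{\partial s_e}=\gamma_eD_{ef},\qquad \frac{\partial\log K_{aa}}{\partial s_e}=\frac{2\gamma_er_{ia}r_{ja}}{\sqrt\nu},\qquad \frac{\partial\log\pi}{\partial s_e}=\theta_e-\Big(1-\frac2\nu\Big)\gamma_eZ_e, \tag{3}$$

where $r_{aa}=1$ and

$$D_{ef}=r_{ia}r_{jb}+r_{ib}r_{ja}-r_{ab}(r_{ia}r_{ja}+r_{ib}r_{jb}).$$

Note that $|D_{ef}|\le4$ and $D_{ee}=1-r_e^2$.

**Lines.** The *$e$-line* through $W$ is the set of positive definite matrices that differ from $W$ only in the entry $e$. By the Schur complement formula, $Z_e$ is an affine parameter of this line, with range $(-\sqrt\nu,\sqrt\nu)$, and $\det W\propto1-Z_e^2/\nu$ along it. So, given the line, $Z_e$ has density

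$$p_e(z)\propto\phi_\nu(z)e^{\vartheta z}.$$

Here $\vartheta$ depends on the line and vanishes if $e$ is null.

For $|z|\le\sqrt\ell+1$ we have $(\log p_e)''(z)\ge-2$. Integrating on the side of $z$ toward which $p_e$ increases gives

$$p_e(z)\le\frac3h\,\mathbb P(|Z_e-z|\le h\mid e\text{-line}),\qquad |z|\le\sqrt\ell,\quad 0<h\le1. \tag{4}$$

Along the line, $Z_f$ has velocity $v_{ef}=dZ_f/dZ_e=D_{ef}/(1-r_e^2)$.

**Typical matrices.** Let $\mathcal T_u$ be the set on which $|Z_f-\theta_f|\le u$ for all pairs $f$ and $|\nu K_{aa}-1|\le u/\sqrt\nu$ for all nodes $a$. For fixed $y\ne0$, the ratio $y^T\Omega y/y^TKy$ is $\chi^2_\nu$ (Muirhead, 1982, Section 3.2). Applying this to coordinate vectors and their sums and differences gives

$$\mathbb P(\mathcal T_\ell^c)\le e^{-c\ell^2}.$$

Suppose we move $Z_e$ by $h$ along an $e$-line, keeping $|r_e|\le1/3$. By (3), each $Z_f$ changes by at most $5h$, and $\mathcal T_u$ is mapped into $\mathcal T_{u+5h}$, as long as $u,h\le\ell^6$.

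Call $f$ *weak* if $|\theta_f|\le5\ell$, and *strong* otherwise. On $\mathcal T_{3\ell}$, every strong pair has $|Z_f|>z_1$.

**Neighbors.** Put $\omega_{ef}=\Omega_{ia}\Omega_{jb}+\Omega_{ib}\Omega_{ja}$. For weak $e,f$ and $\ell\le u\le\ell^6$,

$$D_{ef}=\omega_{ef}+O(u/\sqrt\nu),\qquad v_{ef}=\omega_{ef}+O(u/\sqrt\nu)\qquad\text{on }\mathcal T_u. \tag{5}$$

Call two pairs *neighbors* if $|\omega_{ef}|>\delta$. Every pair is its own neighbor. Let $\lambda$ be the largest number of neighbors of a pair. Since $\sum_e\omega_{ef}^2\le2\Lambda^2$,

$$\lambda\le2\Lambda^2\ell^{40}. \tag{6}$$

### A.2 A local Gaussian approximation

**Lemma 1.** *Let $T$ be a set of $t\le\ell^4$ weak pairs, no two of which are neighbors. Condition on the entries of $W$ outside $T$. Suppose that the resulting slice contains a point of $\mathcal T_\ell$, with coordinates $s^0\in\mathbb R^T$, and let $\mathcal U=\{s:\|s-s^0\|_2\le10\ell^3\}$.*

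*Then $\mathcal U\subset\mathcal T_{\ell^6}$, and $\mathcal U$ has conditional probability at least $1-e^{-\ell^6}$. For every Borel set $B$ and $G\sim\mathcal N_t(0,I)$,*

$$\mathbb P(Z_T\in B,\ \mathcal U\mid\text{slice})=(1+O(\ell^{-10}))\,\mathbb P(\theta_T+G\in B)+O(e^{-\ell^6/5}).$$

*Proof.* A segment from $s^0$ in $\mathcal U$ has $\ell_1$-length at most $10\ell^5$. As long as all $\nu K_{aa}\le2$, (3) bounds the partial derivatives of $Z_f$ by $8$, and those of $\nu K_{aa}$ by $8/\sqrt\nu$. By continuity, the segment stays in $\mathcal T_{\ell^6}$. It also stays positive definite, because $\operatorname{tr}K$ stays bounded.

By (3) and (5), the Jacobian of $s\mapsto Z_T$ on $\mathcal U$ is $I+O(\delta)$ entrywise. The map is therefore injective, its determinant is $1+O(\ell^{-12})$, and its image contains the ball of radius $\ell^3$ about $\theta_T$.

Put $y=Z_T(s^0)-\theta_T+s-s^0$. In Euclidean norm,

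$$Z_T-\theta_T=y+O(\ell^{-13}),\qquad \nabla\log\pi=-y+O(\ell^{-13}).$$

Hence, on $\mathcal U$,

$$\log\pi=\text{const}-\tfrac12\|y\|^2+O(\ell^{-10})=\text{const}-\tfrac12\|Z_T-\theta_T\|^2+O(\ell^{-10}).$$

At $s^0$ we have $\|y\|\le\ell^3$. So on the boundary of $\mathcal U$, the function $\log\pi$ is at least $30\ell^6$ below its value at $s^0$. By concavity,

$$\pi(s)\le\pi(s^0)e^{-3\ell^3\|s-s^0\|}\qquad\text{outside }\mathcal U.$$

As $t\le\ell^4$, this integrates to at most $e^{-\ell^6}\pi(s^0)$, while the integral over $\mathcal U$ is at least $\pi(s^0)$. Finally, $\mathbb P(\|G\|>\ell^3)\le e^{-\ell^6/5}$. Changing variables and normalizing proves the claim. ∎

In particular, for null pairs $e,g$ that are not neighbors,

$$\mathbb P(|Z_e|\ge z_k,\ |Z_g|\ge z_{k'})\le(1+O(\ell^{-10}))\frac{q^2kk'}{m^2}+e^{-c\ell^2}. \tag{7}$$

### A.3 Concentration of the counts

Let $\Psi_f(z)=\mathbb P(|\mathcal N(\theta_f,1)|\ge z)$ for weak $f$, and $\Psi_f=1$ for strong $f$. On $[0,2\ell]$ we have $|(\log\Psi_f)'|\le C\ell$. Put

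$$M(k)=\sum_f\Psi_f(z_k),\qquad L=\lambda\ell^5.$$

Let $\mathcal G$ be the set of $W\in\mathcal T_{2\ell}$ such that, for all $1\le k\le k'\le m$,

$$N(k')-N(k)\le(1+\eta)\{M(k')-M(k)\}+L,\qquad N(k)\ge(1-\eta)M(k)-L. \tag{8}$$

**Lemma 2.** *There is a set $\mathcal G_0$ with $\mathbb P(\mathcal G_0^c)\le e^{-c\ell^2}$ and the following property. If $W\in\mathcal G_0$ and $|Z_f|\le\ell$, then moving $Z_f$ by at most $e^{-\ell}$ along the $f$-line gives a point of $\mathcal G$.*

The upper bound below counts independent tuples (see Janson and Ruciński, 2002). The lower bound is a size-bias argument (see Ghosh and Goldstein, 2011).

*Proof.* Let $t=\ell^4$. For an interval $I$, let $\xi(I)$ count the weak pairs with $|Z_f|\in I$, and put

$$\mu(I)=\sum_{f\text{ weak}}\mathbb P(|\mathcal N(\theta_f,1)|\in I).$$

*Upper tail.* The pairs counted by $\xi(I)$ contain at least $(\xi(I)-t\lambda)_+^t$ ordered $t$-tuples of mutual non-neighbors. By Lemma 1, the expected number of such tuples on $\mathcal T_\ell$ is at most

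$$2\mu(I)^t+Cm^te^{-\ell^6/5}\le2\mu(I)^t+1.$$

Markov's inequality gives

$$\mathbb P\{\xi(I)\ge(1+\eta)\mu(I)+t\lambda+2\}\le3(1+\eta)^{-t}+\mathbb P(\mathcal T_\ell^c)\le e^{-c\ell^2}. \tag{9}$$

*Lower tail.* Fix $z\in[0,\ell]$. Put $\mu=\mu([z,\infty))$ and $x=(1-\eta)\mu-t\lambda$. We may assume $x\ge0$. For $0\le i\le t$, define

$$I_i=[z+i\ell^{-16},\infty),\qquad A_i=\{\xi(I_i)\le x+i\lambda\}.$$

Let $i<t$ and let $f$ be weak. Suppose that the $f$-line contains a point of $A_i\cap\mathcal T_\ell$, and apply Lemma 1 at this point with $T=\{f\}$. On $\mathcal U$, the weak non-neighbors of $f$ move by at most $C\delta\ell^3\le\ell^{-16}$. Hence $\mathcal U\subset A_{i+1}$.

Such lines have probability at least $\mathbb P(A_i)-e^{-c\ell^2}$. Since $\mu(I_{i+1})\ge(1-O(\ell^{-11}))\mu$ and $\mu\ge1$,

$$\begin{aligned}(1-\eta)\mu\,\mathbb P(A_{i+1})&\ge\mathbb E[\xi(I_{i+1})\mathbb 1_{A_{i+1}}]=\sum_{f\text{ weak}}\mathbb P(|Z_f|\in I_{i+1},\,A_{i+1})\\&\ge(1-O(\ell^{-10}))\,\mu\,\{\mathbb P(A_i)-e^{-c\ell^2}\}.\end{aligned}$$

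Thus $\mathbb P(A_i)\le(1-\eta/2)\mathbb P(A_{i+1})+e^{-c\ell^2}$. Iterating $t$ times gives

$$\mathbb P\{\xi([z,\infty))\le(1-\eta)\mu-t\lambda\}\le e^{-c\ell^2}. \tag{10}$$

Apply (9) to the intervals $[z_{k'}-5e^{-\ell},z_k+5e^{-\ell}]$, and apply (10) at the points $z_k+5e^{-\ell}$. These displacements change the means by at most $1$. Let $\mathcal G_0$ be the part of $\mathcal T_\ell$ on which none of the bad events occurs. An allowed move changes every $Z_g$ by at most $5e^{-\ell}$, so (8) holds after it. ∎

### A.4 Stability of the BH threshold

**Lemma 3.** *Put $Y(k)=N(k)-k$. On $\mathcal G$,*

$$Y(k)\le2L-3\eta(k-R)\qquad\text{for }R<k\le m, \tag{11}$$

$$Y(k)\ge3\eta\min(k,R-k)-L\qquad\text{for }1\le k\le R. \tag{12}$$

*Moreover, $M(R)\le2(R+L)$ if $R\ge1$.*

*Proof.* The last claim follows from (8) and $N(R)=R$. For the others, define

$$\kappa(z)=\frac qm\sum_{f\text{ weak}}e^{-\theta_f^2/2}\cosh(\theta_fz).$$

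Then $-\sum_f\Psi_f'=(2m/q)\phi\kappa$. The function $\kappa$ is nondecreasing and log-convex on $[0,\infty)$, and $\kappa(0)\le q$. Let $k_*$ be the smallest $k\ge1$ with $\kappa(z_k)\le1-5\eta$, or $m+1$ if there is none.

For $k_*\le k<k'$, we have $M(k')-M(k)\le(1+O(\ell^{-10}))(1-5\eta)(k'-k)$. So (8) gives

$$Y(k')-Y(k)\le L-3\eta(k'-k). \tag{13}$$

For $k<k_*$, we have $\kappa(z_k)\ge(1+q)/2$. By log-convexity,

$$(\log\kappa)'(z_k)\ge\frac{\log\{\kappa(z_k)/q\}}{z_k}\ge\frac{1-q}{2z_k}.$$

The mean overshoot of a standard normal variable above $z\ge0$ is at least $1/(z+2)$ (Sampford, 1953). Therefore

$$M(k)\ge\frac{2m}q\int_{z_k}^\infty\phi\kappa\ge(1-O(\ell^{-10}))\,k\,\kappa(z_k)\left(1+\frac{1-q}{2z_k(z_k+2)}\right)\ge(1+10\eta)k,$$

because the last fraction is at least $C_0\eta/4$. So (8) gives

$$Y(k)\ge8\eta k-L\qquad\text{for }k<k_*. \tag{14}$$

Inequality (12) follows from (14), and from (13) with $k'=R$.

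For (11), put $k_0=\max(R+1,k_*)$. If $k_*>R+1$, then $Y(k_*-1)<0$, and (14) gives $8\eta(k_*-1)<L$. In either case, $3\eta(k_0-R)\le L$. Now use $Y(k)<0$ for $R<k\le k_0$, and apply (13) from $k_0$ onward. ∎

### A.5 A crossing inequality

For $\sigma=\pm1$, let $W^{fk\sigma}$ be the point of the $f$-line through $W$ at which $Z_f=\sigma z_k$. Call it *pivotal* for a null pair $e\ne f$ if, at this point,

$$R=k,\qquad z_k\le|Z_e|\le\ell,\qquad \sigma\operatorname{sign}(Z_e)\,v_{ef}\le0.$$

Let $k^-$ be the largest $k'<k$ with $N(k')\ge k'$ at this point, or $1$ if no positive $k'$ qualifies. The next lemma is in the spirit of Rice's formula for level crossings.

**Lemma 4.** *With $k^-$ and $v_{ef}$ evaluated at $W^{fk\sigma}$,*

$$\mathrm{FDR}\le q\Big(1-\frac{|E|}m\Big)+e^{-c\ell^2}+2\sum_{e\notin E}\sum_{f\ne e}\sum_{k,\sigma}\mathbb E\left[p_f(\sigma z_k)\,\frac{k-k^-}{kk^-}\,|v_{ef}|\,\mathbb 1\{W^{fk\sigma}\text{ pivotal for }e\}\right]. \tag{15}$$

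*Proof.* Fix a null pair $e$. The $Z_f$ and the $K_{aa}$ are smooth coordinates on the positive definite cone. So two of the equations $|Z_f|=z_k$ hold together only on a set of codimension two, which almost every $e$-line misses. Each equation is polynomial in $W$, so it holds at finitely many points of almost every $e$-line.

On each of the two halves of the line, $x=mP_e/q$ has density $q/(2m)$ on $(0,m/q)$. Discard $\{|Z_e|>\ell\}$, at a cost of $e^{-c\ell^2}$. The function $g(x)=\min\{x/R_e(x),1\}$ takes values in $[0,1]$, and between its jumps it has derivative $\mathbb 1\{x\le R_e\}/R_e$ almost everywhere. The integral of this derivative is therefore at most $1$ plus the sum of the downward jumps of $g$.

At a downward jump, $R_e$ rises to some $k>x$. This happens because one $|Z_f|$ rises through $z_k$ as $|Z_e|$ decreases. The jump point is therefore pivotal for $e$. Just before the jump, $R_e\ge k^-$, so the jump has size at most $x(k-k^-)/(kk^-)$.

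Since $P_e\le4\phi_\nu(Z_e)$, the term of $e$ in (2) is at most

$$\frac qm+e^{-c\ell^2}+2\,\mathbb E\sum_{\text{pivotal points on the }e\text{-line}}\phi_\nu(Z_e)\frac{k-k^-}{kk^-}.$$

It remains to show that, for measurable $w\ge0$,

$$\mathbb E\sum_{\substack{\text{points of the }e\text{-line}\\ \text{with }Z_f=\sigma z_k}}\phi_\nu(Z_e)\,w=\mathbb E\big[p_f(\sigma z_k)\,(|v_{ef}|w)(W^{fk\sigma})\big].$$

Write $\partial_e=\partial/\partial s_e$. Given the $e$-line, $s_e$ has density $\phi_\nu(Z_e)\partial_eZ_e$. Given the $f$-line, $s_f$ has density $p_f(Z_f)\partial_fZ_f$. By the area formula, both sides equal

$$\int_{\{Z_f=\sigma z_k\}}\pi\,w\,\frac{|\partial_eZ_f|}{\partial_eZ_e\,\|\nabla Z_f\|}\,dA,$$

where $\pi$, $\nabla$ and the surface measure $dA$ refer to the coordinates $s$ and the diagonal of $W$. ∎

### A.6 Proof of Theorem 1

We prove

$$\mathrm{FDR}\le q\left[1-\frac{|E|}m+C\lambda^3\ell^{26}\left(\frac1\nu+\frac{d^2}{p^2}\right)\right]. \tag{16}$$

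Together with (6), this gives the theorem. Terms of size $e^{-c\ell^2}$ are absorbed, since they are at most $q/p^2$ and $d\ge1$. We bound the sum in (15).

**Step 1: points outside $\mathcal G$.** Suppose $W^{fk\sigma}\notin\mathcal G$. By Lemma 2, no point of its $f$-line with $|Z_f-\sigma z_k|\le e^{-\ell}$ lies in $\mathcal G_0$. At pivotal points, $|v_{ef}|\le5$. So by (4), these terms contribute at most

$$Cm^3e^{\ell}\,\mathbb P(\mathcal G_0^c)\le e^{-c\ell^2}.$$

From now on, we consider only pivotal points in $\mathcal G$. For these, $f$ is weak.

**Step 2: jumps are short.** Put $L_1=L/\eta=\lambda\ell^7$. If $k\ge2L_1$, then (12) gives $k^-\ge k-L_1$. Hence, for every $k$,

$$\frac{k-k^-}{kk^-}\le\frac{4L_1^2}{k^2}. \tag{17}$$

Split $\{1,\dots,m\}$ into at most $\ell$ dyadic blocks $[2^u,2^{u+1})$, and fix one block. Let $\bar k$ be its largest element with $M(\bar k)\le2(\bar k+L)$. By Lemma 3, only $k\le\bar k$ can contribute, and the block contributes nothing if there is no such element.

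**Step 3: each line has few pivotal points.** Fix an $f$-line and $\sigma$. Suppose that $k<k'$ lie in the block, and that $W_1=W^{fk\sigma}$ and $W_2=W^{fk'\sigma}$ lie in $\mathcal G$, with $R=k$ and $R=k'$ respectively.

The lower bound on the null hazard gives $z_k-z_{k'}\le2(k'-k)/k\le2$. So the segment between the two points lies in $\mathcal T_{3\ell}$. By (5), each weak non-neighbor of $f$ moves by at most $4\delta(k'-k)/k$ along it.

Put $\tilde k=k'-\lceil\eta(k'-k)\rceil\ge k$. The upper bound on the hazard gives

$$z_{\tilde k}-z_{k'}\ge\frac{\eta(k'-k)}{2k\ell}\ge\frac{4\delta(k'-k)}k.$$

Strong pairs are counted at both points. Hence, by (12) at $W_2$ and (11) at $W_1$,

$$\tilde k-L-\lambda\le N_{W_2}(\tilde k)-\lambda\le N_{W_1}(k')\le k'+2L-3\eta(k'-k).$$

This implies $k'-k\le2L_1$. So at most $\min(\bar k,3L_1)$ values of $k$ in the block contribute.

**Step 4: the average velocity is small.** Put $\alpha_{ia}=|\Omega_{ia}|+2\ell/\sqrt\nu$. At a pivotal point in $\mathcal G$, with $e=\{i,j\}$ and $f=\{a,b\}$,

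$$|v_{ef}|\le\varepsilon_{ef}:=2(\alpha_{ia}\alpha_{jb}+\alpha_{ib}\alpha_{ja}+\alpha_{ia}\alpha_{ja}+\alpha_{ib}\alpha_{jb}).$$

For every $f$,

$$\sum_e\varepsilon_{ef}\le4\Big(d+\frac{2p\ell}{\sqrt\nu}\Big)^2\le Cm\bar\varepsilon,\qquad\text{where }\ \bar\varepsilon=\ell^2\Big(\frac1\nu+\frac{d^2}{p^2}\Big). \tag{18}$$

**Step 5: the probability of a pivotal point.** Let $h=\ell^{-2}$. For a suitable absolute $C_1$, put

$$\mathcal H_{ef}=\Big\{W\in\mathcal T_{3\ell}:\ \min(|Z_e|,|Z_f|)\ge z_{\bar k}-5h,\ \ \operatorname{sign}(Z_eZ_f)\,\omega_{ef}\le C_1\ell/\sqrt\nu\Big\}.$$

Suppose $W^{fk\sigma}\in\mathcal G$ is pivotal for $e$. Then every point of its $f$-line with $|Z_f-\sigma z_k|\le h$ lies in $\mathcal H_{ef}$. This follows from (5) and from $z_k\ge1/\ell>5h$, which keeps the signs of $Z_e$ and $Z_f$ fixed. By (4),

$$p_f(\sigma z_k)\le3\ell^2\,\mathbb P(\mathcal H_{ef}\mid f\text{-line}). \tag{19}$$

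To bound $\mathbb P(\mathcal H_{ef})$, take an $e$-line that meets $\mathcal H_{ef}$, and let $\sigma_e,\sigma_f$ be the signs of $Z_e,Z_f$ at a meeting point. Decrease $\sigma_eZ_e$ to any value in $[-1,0]$. This move has length at most $4\ell$ and stays in $\mathcal T_{C\ell}$. By (5) and the sign condition, $\sigma_fZ_f$ decreases by at most $C\ell^2/\sqrt\nu\le h$.

On such a line, the event $|Z_f|\ge z_{\bar k}-6h$ therefore has conditional probability at least $1/4$. Meanwhile, $\mathcal H_{ef}$ has conditional probability at most $\bar F(z_{\bar k}-5h)\le2q\bar k/m$. Using Lemma 1 with $T=\{f\}$, we obtain

$$\mathbb P(\mathcal H_{ef})\le\frac{8q\bar k}m\,\mathbb P(|Z_f|\ge z_{\bar k}-6h)\le\frac{Cq\bar k}m\big\{\Psi_f(z_{\bar k})+e^{-c\ell^2}\big\}. \tag{20}$$

**Step 6: summation.** By Step 3 and (17)–(20), the block contributes at most

$$C\min(\bar k,L_1)\cdot\frac{L_1^2}{\bar k^2}\cdot\ell^2\cdot m\bar\varepsilon\cdot\frac{q\bar k}m\,\{M(\bar k)+1\}\le Cq\,\ell^2L_1^3\,\bar\varepsilon,$$

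because $M(\bar k)\le2(\bar k+L)$. Summing over the blocks proves (16). ∎

### A.7 Proof of Theorem 2

Eventually $\nu\ge\ell^{60}$. Let $S$ be the number of pairs with $|\Omega_f|>\delta/2$. These pairs are strong, and $S\le|E|=o(m)$.

Let $n_a=|\{i:|\Omega_{ia}|>\delta/2\}|$, so that $\sum_an_a=p+2S$. The pair $\{a,b\}$ has at most $n_an_b$ neighbors. By passing to subsequences, it suffices to treat two cases.

*Case 1: $S$ is bounded.* Then $\lambda\le(S+1)^2$ is bounded, and $d\le S+1+\delta p$. The error term in (16) tends to zero.

*Case 2: $S\to\infty$.* Let $V(k)$ count the null pairs with $|Z_e|\ge z_k$, so that $\mathbb EV(k)\le qk$. There are at most $(p+2S)^2$ ordered choices of two neighboring pairs. By (7),

$$\operatorname{Var}V(k)\le\frac{qk}m(p+2S)^2+C\ell^{-10}k^2.$$

Fix $\epsilon\in(0,1)$, and apply Chebyshev's inequality at the $O(\ell/\epsilon)$ points $k=\min\{\lceil S(1+\epsilon)^u\rceil,m\}$, $u\ge0$. The probability that $V(k)>(q+\epsilon)k$ at one of them is at most

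$$\frac C{\epsilon^3}\left\{\frac{(p+2S)^2}{mS}+\ell^{-9}\right\}\to0.$$

On $\mathcal T_\ell$ we have $R\ge S$. Since $V$ is monotone, $V(R)/R\le(q+\epsilon)(1+2\epsilon)$ with probability tending to one. Letting $\epsilon\downarrow0$ completes the proof. ∎

### A.8 Proof of Theorem 3

Let $f=\{1,2\}$. Let $\Omega$ be the identity matrix, except that $\Omega_{12}=\Omega_{21}=(z_2+1)/\sqrt\nu$. Here $\ell=O(\log\nu)$, so $\nu\ge\ell^{60}$ eventually and $\Omega_{12}\to0$. All limits below are as $\nu\to\infty$.

**Step 1: reduction to two tests.** Let $e$ be disjoint from $f$. It has no neighbor other than itself. Let $B_e$ be the event that, for some $k\ge2$, at least $\max(1,k-2)$ other null pairs satisfy $|Z_g|\ge z_k$. Group $k$ dyadically, and apply Markov's inequality and (7). This gives

$$\mathbb P(B_e,\ |Z_e|\ge z_2)\le C\ell q^2/m.$$

Outside $B_e$ we have $R_e=1+\mathbb 1\{|Z_f|\ge z_2\}$. Put $\Gamma_k=\mathbb P(|Z_f|\ge z_2\mid|Z_e|\ge z_k)$. The term of $e$ in (2) is at least $(q/m)(1-\Gamma_1+\Gamma_2-C\ell q)$. There are $m(1-O(1/p))$ such pairs, so

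$$\mathrm{FDR}\ge q\{1+\Gamma_2-\Gamma_1-O(\ell\nu^{-3})\}. \tag{21}$$

**Step 2: the conditional law of $Z_f$.** We use the standard block decomposition of Wishart matrices (Muirhead, 1982, Section 3.2). Let $A$ and $B$ be the $2\times2$ blocks of $K$ on $e$ and $f$, and let $\Omega_*$ be the block of $\Omega$ on $f$.

The inverse of the $4\times4$ block of $K$ on $e\cup f$ is Wishart, with $\nu+3$ degrees of freedom and scale $\operatorname{diag}(I,\Omega_*^{-1})$. Block inversion gives

$$B=\Omega_*^{1/2}Q^{-1/2}\,\Sigma\,Q^{-1/2}\Omega_*^{1/2},\qquad \Sigma=I+\Xi A\Xi^T.$$

Here $A^{-1}\sim\mathcal W_2(\nu+1,I)$, $Q\sim\mathcal W_2(\nu+3,I)$ and the $2\times2$ standard Gaussian matrix $\Xi$ are independent.

Given $A$, the matrices $Q^{-1/2}\Sigma Q^{-1/2}$ and $\Sigma^{1/2}Q^{-1}\Sigma^{1/2}$ are orthogonally invariant and have the same eigenvalues. They therefore have the same law, and

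$$\mathbb P(|Z_f|\ge z_2\mid A)=J(A):=\mathbb E_\Xi\,\beta\big(\varrho(I+\Xi A\Xi^T)\big).$$

In this formula, $\varrho(\Sigma)$ is the correlation coefficient of the matrix $\Omega_*^{1/2}\Sigma\,\Omega_*^{1/2}$. The function $\beta(\varrho)$ is the probability that the uncentered sample correlation of $\nu+3$ centered normal pairs with correlation $\varrho$ exceeds $z_2/\sqrt\nu$ in absolute value.

**Step 3: an expansion.** Differentiating the normal likelihood gives $|\beta^{(u)}(\varrho)|\le C\nu^{u/2}(1-\varrho^2)^{-u}$ for $u\le3$. By the central limit theorem, $\beta(\Omega_{12}+y/\sqrt\nu)\to\Phi(1+y)$ for each $y$. The third derivative in $y$ is locally bounded, so

$$\beta''(\Omega_{12})=-(\phi(1)+o(1))\nu.$$

For $\Sigma\succeq I$, the first three derivatives of $\varrho$ are bounded, and $(1-\varrho^2)^{-1}\le C\|\Sigma\|^2$. Thus the third derivative of $J$ is $O(\nu^{3/2}(1+\|A\|)^C)$.

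Since $\mathbb E\,\Xi A\Xi^T=(\operatorname{tr}A)I$ and $\varrho$ is scale invariant, $J'(0)=0$. Also, $\varrho'(I)[U]=U_{12}+o(\|U\|)$ for symmetric $U$. Hence

$$J''(0)[A,\tilde A]=-\phi(1)\,\nu\,\{\operatorname{tr}(A\tilde A)+o(\|A\|\|\tilde A\|)\}.$$

Given $r_e=r$, we have

$$A=A(r)=\frac1{1-r^2}\begin{pmatrix}1/\chi_1&r/\sqrt{\chi_1\chi_2}\\ r/\sqrt{\chi_1\chi_2}&1/\chi_2\end{pmatrix},$$

with independent $\chi_1,\chi_2\sim\chi^2_{\nu+1}$. Uniformly for $|r|\le\ell/\sqrt\nu$, and in every fixed moment,

$$\nu A\to I,\qquad \nu A'\to\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \nu A''\to2I.$$

Let $H(r)=\mathbb EJ(A(r))=\mathbb P(|Z_f|\ge z_2\mid r_e=r)$. In the same range of $r$,

$$H''(r)=\mathbb E\{J''(0)[A,A'']+J''(0)[A',A']\}+O(\nu^{-3/2})=-\frac{6\phi(1)+o(1)}\nu.$$

The function $H$ is even, because we may change the sign of one variable in $e$. So for $0\le y_2\le y_1\le\ell$,

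$$H(y_2/\sqrt\nu)-H(y_1/\sqrt\nu)=(3\phi(1)+o(1))\,\frac{y_1^2-y_2^2}{\nu^2}. \tag{22}$$

**Step 4: conclusion.** Let $\zeta$ be uniform on $(0,1)$, and put $y_k=\bar F^{-1}(\zeta qk/m)$. Then $\Gamma_k=\mathbb EH(y_k/\sqrt\nu)$ and $y_1\ge y_2$. Moreover, $\mathbb P(y_1>\ell)=o(\nu^{-2})$, and $y_1^2-y_2^2\to2\log2$ for each $\zeta$. By (22) and Fatou's lemma,

$$\liminf\nu^2(\Gamma_2-\Gamma_1)\ge6\phi(1)\log2>\tfrac12.$$

Together with (21), this proves the theorem. ∎
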